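\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Jord}{\operatorname{Jord}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\tGL}{\widetilde{GL}}
\newcommand{\ab}{|\cdot|}
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\title{Stable packets of discrete series and their Langlands parameters;
a short proof from the positivity of formal degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Since Arthur's monograph \cite{book}, and its adaptation to unitary groups by
Mok \cite{mok}, twisted endoscopy has been the standard way of carrying the
Langlands correspondence from $GL(n)$ to the classical groups. Those works rest
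on a long global induction. M{\oe}glin showed in \cite{M}, extending the method
of \cite{pacific}, that over a $p$-adic field the stable packets of discrete
series and their parameters can be obtained by local arguments once the transfer
of elliptic characters is known. Her result covers the quasi-split symplectic,
orthogonal, unitary and $GSpin$ groups. It says that the twisted character of a
$\theta$-elliptic representation of $GL(n)$ is the transfer of a stable
combination of discrete series from exactly one elliptic endoscopic datum, that
this is the datum through which the parameter factors, and that the resulting
packets partition the discrete series. We give a shorter proof of this result,
for all of these groups. The statements are Corollary \ref{packets} and Theorems
\ref{main1} and \ref{main2}.

The general theorems we start from are those that underlie \cite{M}: the
transfer of elliptic characters, which was assumed there and has since appeared
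in \cite{MW}; the compatibility of transfer with Jacquet modules; and the
results of Shahidi and Henniart on the Siegel parabolic subgroup. We also use
Silberger's theorem that a cuspidal reducibility point is unique. Each is stated
where it is needed. No result of \cite{M}, \cite{book} or \cite{mok} is used.
From \cite{xu}, whose main text presupposes \cite{book}, we take only the
appendix on general quasi-split groups.

The proof has two steps. The first shows that the extended cuspidal support
determines the packet. The obstacle is that a stable character has unknown
coefficients, so that terms may cancel in its Jacquet modules. In \cite{M} this
is overcome by an irreducibility theorem for partial Jacquet modules, a study of
strongly positive discrete series, a structure lemma, and an analysis of
representations induced from tempered ones (loc.\ cit., 2.7 and 4.1--4.4). We
use instead a stable character whose coefficients, on a prescribed cuspidal
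support, are the formal degrees. These are positive, so nothing cancels, and one
passes from any discrete series to its cuspidal support in a single move
(Lemma \ref{down}). None of the four ingredients just listed is then needed.

The second step identifies the endoscopic datum. In \cite{M} this uses the
ordinary endoscopy of the classical groups, $R$-groups and the doubling method
(loc.\ cit., 4.6 and Section 6). We observe that the elliptic data are the pairs
of simple data of opposite signs. By a formal argument, this forces the datum to
be governed by one sign attached to each Jordan block (Proposition
\ref{factor}). Reducibility in rank one then determines that sign.

Several ideas are borrowed. The extended cuspidal support, the device of
replacing a block $(\rho,a)$ by $(\rho,a+2)$ and counting dimensions, and the
treatment of cuspidal representations in Section \ref{seccusp} are M{\oe}glin's
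\cite{M}. So is the use of the reducibility at $1/2$ for the blocks $(\rho,2)$.
The link between formal degrees and stability goes back to Shahidi
\cite[\S 9]{shahidi}. It appears in \cite[2.4]{M}, in an argument attributed to
Waldspurger, to show that a discrete series has a nonzero stable projection.
Silberger's theorem is the usual source of parity conditions on Jordan blocks
(cf.\ \cite{MT}). What we add is the use of the positivity of the coefficients,
and the factorization argument.

We do not compute the coefficients of the stable characters, which \cite{M} also
leaves aside. Nor do we return to the complements on $R$-groups and on the size
of packets that are derived from the classification in Section 7 of \cite{M}.

\tableofcontents

\section{Notation and general properties}

\subsection{The groups}\label{groups}

Let $F$ be a $p$-adic field. We work in one of three cases:
\begin{itemize}
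\item[(O)] $E=F$ and $\tGL_n=GL(n,F)$;
\item[(U)] $E/F$ is quadratic and $\tGL_n=GL(n,E)$;
\item[(S)] $E=F$ and $\tGL_n=GL(n,F)\times F^*$.
\end{itemize}
The automorphism is $\theta(g,t)=({}^t\bar g^{-1},t\det g)$, where $t$ is
present only in case (S). The case is fixed throughout, but $n$ varies.

We recall the endoscopic data of $\tGL_n.\theta$ from \cite{formulaire} and
\cite{gsp4}; see also \cite[\S 2]{GT}. A \emph{simple} datum has a dimension
$n\geq 0$ and a sign. Its parameters are orthogonal if the sign is $+$ and
symplectic if it is $-$. In case (U) this means conjugate-orthogonal or
conjugate-symplectic, and in case (S) similitudes are allowed. The underlying
quasi-split groups are as follows.
\[
\begin{array}{c|c|c|c}
 & +,\ n\text{ odd} & +,\ n\text{ even} & -\\ \hline
\text{(O)} & Sp(n-1) & SO(n) & SO(n+1),\ n\text{ even}\\
\text{(U)} & U(n) & U(n) & U(n)\\
\text{(S)} & Sp(n-1)\times GL(1) & GSpin(n) & GSpin(n+1),\ n\text{ even}
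\end{array}
\]
A datum of sign $+$ in case (O), or of sign $+$ and even dimension in case (S),
also carries a character $\eta$ with $\eta^2=1$. This is the determinant of the
action of $W_F$ on $\mathbb C^n$ through the $L$-embedding. For even $n$ it is
the discriminant character of the group.

A \emph{datum} is a pair $G=(G^+,G^-)$ of simple data of signs $+$ and $-$. Its
dimension is the sum of theirs, and its $L$-embedding is the direct sum of
theirs. A simple datum is viewed as a pair whose other member has dimension $0$.
The elliptic endoscopic data of $\tGL_n.\theta$ are the data of dimension $n$
for which $G^+$ is not the split $SO(2)$ or $GSpin(2)$.

The group of $G$ is $G^+\times G^-$ in cases (O) and (U). In case (S), the dual
of the similitude factor maps $GL(1)$ to the centre of each $G^\pm$, and one
divides $G^+\times G^-$ by the antidiagonal $GL(1)$. We then fix a unitary
character $\nu$ of $F^*$, and consider only representations of $\tGL_n$,
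$G^\pm$ and $G$ on which $F^*$ acts by $\nu$. In the other cases we put $\nu=1$.
In all cases the irreducible representations of $G$ are the
$\pi^+\otimes\pi^-$. The simple datum of dimension $0$ and sign $\epsilon$ has a
single irreducible representation, written $\mathbf 1^\epsilon$.

The group $\Out(G)$ of outer automorphisms of the datum has order two if $G^+$
is a group $SO(2m)$ or $GSpin(2m)$ with $m>0$, and is trivial otherwise. It
preserves the transfer factors.

\subsection{The representations}\label{reps}

For a representation $\tau$ of $GL(d,E)$ put
$\tau^*=\bar\tau^\vee\otimes(\nu\circ\det)$, where the bar denotes Galois
conjugation in case (U). A \emph{block} is a pair $(\rho,a)$, where $\rho$ is an
irreducible unitary cuspidal representation of some $GL(d_\rho,E)$ and
$a\geq 1$ is an integer. A \emph{parameter} is a finite multiset $\phi$ of
blocks, written additively. We agree that $(\rho,0)=0$. Put
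\[
\dim\phi=\sum_{(\rho,a)\in\phi}ad_\rho,\qquad
\pi_\phi^{GL}=\mathop{\times}_{(\rho,a)\in\phi}\St(\rho,a).
\]
Let $\lambda_\phi$ be the cuspidal support of $\pi^{GL}_\phi$. It is additive in
$\phi$, and $\lambda_{(\rho,a)}$ is the sum of the terms of the string
\[
\rho\ab^{(a-1)/2},\ \rho\ab^{(a-3)/2},\ \dots,\ \rho\ab^{-(a-1)/2}.
\]
By looking at the largest exponent one sees that the $\lambda_{(\rho,a)}$ are
linearly independent. Thus $\lambda_\phi$ determines $\phi$.

We call $\phi$ \emph{discrete} if it has no repeated block and all its blocks
satisfy $\rho\simeq\rho^*$. The $\theta$-elliptic representations are the
$\pi_\phi^{GL}$ with $\phi$ discrete. For each of them we fix an extension to
the twisted space, and write $\tilde\pi_\phi$ for its twisted character.

A representation of a classical group always comes with its datum $G$. We write
$R(G)$ for the space of complex virtual characters. An irreducible
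representation \emph{occurs} in a virtual character if its coefficient there is
not zero. Its \emph{support} is the $\Out(G)$-orbit of its cuspidal support.
Only finitely many irreducible representations have a given support
$\mathfrak c$, and $\Theta_{\mathfrak c}$ denotes their contribution to
$\Theta\in R(G)$.

\subsection{Pseudo-coefficients and transfer}\label{inputs}

We quote four facts from harmonic analysis. Here $G$ is elliptic, and functions
are taken equivariant under the split centre.

\medskip
(a) \cite{kazhdan}, \cite{elliptic}. One has
$R(G)=R_\el(G)\oplus R_{\rm ind}(G)$. The second summand is spanned by properly
induced characters, which vanish on the regular elliptic set. The first is
spanned by the elliptic tempered characters. These include the discrete series,
and each is a combination of tempered representations with a common cuspidal
support. The projection $\Theta\mapsto\Theta_\el$ therefore commutes with
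$\Theta\mapsto\Theta_{\mathfrak c}$. The elliptic inner product is positive
definite on $R_\el(G)$. For it, the discrete series are orthonormal and distinct
supports are orthogonal. Each $\Theta\in R_\el(G)$ has a pseudo-coefficient $f$:
one has $\operatorname{tr}\pi(f)=\langle\pi,\Theta\rangle$ for all $\pi$, and
the regular orbital integrals of $f$ are given by $\overline\Theta$ on the
elliptic set and vanish elsewhere.

\medskip
(b) \cite[\S\S 3, 6]{selecta}. Let $\Theta\in R_\el(G)$. On the strongly regular
elliptic set, the average of $\Theta$ over stable classes is the restriction of
a stable virtual character $\Theta^{st}\in R_\el(G)$. The map
$\Theta\mapsto\Theta^{st}$ is the orthogonal projection onto the stable elements
of $R_\el(G)$.

\medskip
(c) \cite[I.4 and XI]{MW}. Let $V(G)$ be the space of stable,
$\Out(G)$-invariant elements of $R_\el(G)$. Let $V=\bigoplus_GV(G)$, the sum
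being over the elliptic data of all dimensions. The transfer of distributions
$T$ is an isomorphism from $V$ onto the space with basis the $\tilde\pi_\phi$,
$\phi$ discrete.

\medskip
(d) \cite[\S 5.1]{KS}. Transfer factors are equivariant under the centre.
Consequently, if $\tilde\pi_\phi$ is a transfer from a simple datum of dimension
$n$ carrying a character $\eta$, then the central character of $\pi_\phi^{GL}$
is $\eta\nu^{n/2}$ (that is, $\eta$ in case (O)).

\medskip
By (c), the elements
\[
S_\phi:=T^{-1}(\tilde\pi_\phi),\qquad \phi\text{ discrete},
\]
form a basis of $V$. For the moment $S_\phi$ may have components on several data
of dimension $\dim\phi$. Of the representations occurring in it we know only
that they are tempered.

Twisted virtual characters also have an elliptic part, which is the unique
combination of the $\tilde\pi_\phi$ with the same restriction to the elliptic
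set (cf.\ \cite{ftlt}). To compute it, one expands in $\theta$-invariant
standard modules and discards those induced from a proper $\theta$-stable
parabolic subgroup. This operation preserves cuspidal supports. If $S$ is a
stable $\Out(G)$-invariant virtual character whose transfer is a twisted virtual
character, then restriction to the elliptic sets and (b), (c) give
\begin{equation}\label{ell}
S_\el\in V(G),\qquad T(S_\el)=(TS)_\el .
\end{equation}
This remains true for a non-elliptic datum if we put $S_\el=0$.

\subsection{Discrete series and stable characters}

Write $d(\pi)>0$ for the formal degree of a discrete series $\pi$.

\begin{prop}\label{positive}
Let $G$ be elliptic and let $\mathfrak c$ be a support. There is $S\in V(G)$
such that $S_{\mathfrak c}=\sum d(\pi)\,\pi$, the sum being over the discrete
series of support $\mathfrak c$. In particular, every discrete series occurs in
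some $S_\phi$.
\end{prop}

Call this sum $\Omega$. It lies in the finite-dimensional space
$U=R_\el(G)_{\mathfrak c}$. Let $U'\subset U$ be the space of the
$S_{\mathfrak c}$, for $S\in R_\el(G)$ stable. To prove that $\Omega\in U'$, we
take $\Theta\in U$ orthogonal to $U'$ and show that
$\langle\Omega,\Theta\rangle=0$.

Distinct supports are orthogonal, so $\Theta$ is orthogonal to every stable $S$,
and $\Theta^{st}=0$. By (a) and (b), all the strongly regular stable orbital
integrals of a pseudo-coefficient $f$ of $\Theta$ vanish. The distribution
$f\mapsto f(1)$ is stable \cite[\S 3]{kottwitz}, so $f(1)=0$. Since $f$ has
trace zero in properly induced representations, the Plancherel formula
\cite{plancherel} reads
\[
0=f(1)=\sum_{\pi\text{ discrete}}d(\pi)\langle\pi,\Theta\rangle
=\langle\Omega,\Theta\rangle .
\]
Thus $\Omega=S_{\mathfrak c}$ for some stable $S$. As $\mathfrak c$ and $\Omega$
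are $\Out(G)$-invariant, we may average $S$ over $\Out(G)$. The last assertion
follows by expanding $S$ in the basis $(S_\phi)$.\fin

\subsection{Notation for Jacquet modules}\label{jac}

A \emph{letter} is an irreducible cuspidal representation $\tau=\rho\ab^x$ of
some $GL(d,E)$, with $\rho$ unitary; the real number $x$ is its exponent. A
\emph{word} is a finite sequence $w=(\tau_1,\dots,\tau_k)$ of letters. We put
\[
w^*=(\tau_k^*,\dots,\tau_1^*),\qquad [w]=\sum_i(\tau_i+\tau_i^*).
\]
The words of a representation of a general linear group are the terms of its
cuspidal Jacquet modules. Those of $\pi_\phi^{GL}$ are the shuffles of the
strings of its blocks.

Let $G$ be simple, of sign $\epsilon$ and dimension $n$. The stabilizer of a
totally isotropic subspace of dimension $d$ has Levi subgroup
$GL(d,E)\times G_0$. Here $G_0$ is simple of dimension $n-2d$, with the same
sign and the same $\eta$. We label the representations of this Levi subgroup so
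that the $L$-embedding of $G$ restricts to
$(\varphi,\varphi_0)\mapsto\varphi\oplus\varphi_0\oplus\varphi^*$. For
symplectic and unitary groups this may build a twist by a unitary character into
the notation; for $GSpin$ see \cite[2.2]{GT}. Normalized induction is written
$\tau\rtimes\pi_0$.

For a letter $\tau$, let $\Jac^\epsilon_\tau\pi\in R(G_0)$ be the coefficient of
$\tau$ in the normalized Jacquet module of $\pi$, summed over the $G$-orbits of
isotropic subspaces of dimension $d$. There is at most one orbit, except for the
split $SO(2d)$ and $GSpin(2d)$, where there are two. On a general datum,
$\Jac_\tau^\epsilon$ acts through the factor $G^\epsilon$.

Still for $G$ simple, we call $w$ a \emph{word of} $\pi$ if
$\Jac^\epsilon_{\tau_k}\cdots\Jac^\epsilon_{\tau_1}\pi$ contains a cuspidal
representation $\sigma$ of an elliptic datum. Every irreducible $\pi$ has a
word. Up to $\Out(G)$ it then embeds in
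$\tau_1\times\dots\times\tau_k\rtimes\sigma$, and its support amounts to the
pair $([w],\sigma)$, with $\sigma$ taken up to outer automorphism. We use two
standard facts.

\medskip
(e) The geometric lemma \cite{BZ}. Every word of a subquotient of
$\kappa\rtimes\pi_0$ is a shuffle of three words $u$, $v^*$, $w_0$, where the
concatenation $uv$ is a word of $\kappa$ and $w_0$ is a word of $\pi_0$.

\medskip
(f) Casselman's criterion \cite[III.1, III.2]{plancherel}. An irreducible
representation of a simple elliptic datum is a discrete series (resp.\ is
tempered) if and only if, in each of its words, all the initial partial sums of
the exponents are $>0$ (resp.\ $\geq0$).

\subsection{Jacquet modules and transfer}

Let $w=(\tau_1,\dots,\tau_k)$, with $\tau_i$ a representation of $GL(d_i,E)$.
Consider the $\theta$-stable Levi subgroup of $\tGL_n$ with diagonal blocks of
sizes $d_1,\dots,d_k,n_0,d_k,\dots,d_1$. Let $\Jac_w^\theta$ extract from the
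twisted Jacquet module the part on which the outer factors act by $w$ and $w^*$.
The result is a twisted virtual character of $\tGL_{n_0}$.

Jacquet modules preserve stability and commute with transfer, for any
quasi-split group; see \cite{hiraga}, and \cite[Appendix C]{xu} for the twisted
case. For $S\in V(G)$ the statement is
\begin{equation}\label{commute}
\Jac^\theta_w(TS)=T(\Jac_wS),\qquad
\Jac_w:=\sum_{\epsilon_1,\dots,\epsilon_k}c_{\epsilon_1,\dots,\epsilon_k}\,
\Jac^{\epsilon_k}_{\tau_k}\cdots\Jac^{\epsilon_1}_{\tau_1}.
\end{equation}
The nonzero constants depend only on $G$, $w$ and the normalizations, and their
values will play no role. To obtain this form, note that the general formula is
a sum over the Levi subgroups of $G$ got by sharing each $d_i$ between $G^+$ and
$G^-$. If some $d_i$ is cut into two nonzero parts, the corresponding term is
properly induced on $GL(d_i,E)$ and does not involve the cuspidal $\tau_i$.

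We extend $\Jac_w$ linearly to $V$. On a simple datum only one term of the sum
is nonzero, since the other factor has dimension $0$.

\begin{lem}\label{jacS}
Let $\psi$ be a discrete parameter.

(i) Suppose that $(\Jac_wS_\psi)_\el\neq0$. Then $w$ is the beginning of a word
of $\pi_\psi^{GL}$, and $(\Jac_wS_\psi)_\el$ is a multiple of $S_\phi$ for a
discrete $\phi$ such that $\lambda_\psi=\lambda_\phi+[w]$.

(ii) Suppose that $\psi=\phi-(\rho,a)+(\rho,a+2)$, with $\phi$ discrete and
$a\geq0$. Put $\tau=\rho\ab^{(a+1)/2}$. Then $(\Jac_\tau S_\psi)_\el$ is a
nonzero multiple of $S_\phi$.
\end{lem}

By (\ref{ell}) and (\ref{commute}), the element $(\Jac_wS_\psi)_\el$ of $V$
transfers to $(\Jac_w^\theta\tilde\pi_\psi)_\el$. Now
$\Jac_w^\theta\tilde\pi_\psi$ vanishes unless $w$ begins a word of
$\pi_\psi^{GL}$, and all its constituents have cuspidal support
$\lambda_\psi-[w]$. At most one $\pi_\phi^{GL}$ has that support. This gives
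(i).

In (ii), the string of $(\rho,a+2)$ is the only string of $\psi$ that begins
with $\tau$, and the only one that ends with $\tau^*$. The relevant part of the
Jacquet module of $\pi_\psi^{GL}$ is thus the irreducible representation
$\tau\otimes\pi_\phi^{GL}\otimes\tau^*$, with multiplicity one. So
$\Jac^\theta_\tau\tilde\pi_\psi$ is a nonzero multiple of $\tilde\pi_\phi$.\fin

\subsection{Two general properties}

The first lemma goes up in rank and the second goes down.

\begin{lem}\label{up}
Let $\phi,\psi,\tau$ be as in Lemma \ref{jacS}(ii), and let $\pi$ occur in
$S_\phi$. Then there is a tempered $\pi'$ occurring in $S_\psi$ whose support is
that of $\pi$, with $\tau+\tau^*$ added to one of the two factors.
\end{lem}

Indeed $\pi$ occurs in $(\Jac_\tau S_\psi)_\el$. The elliptic projection
respects supports, so a representation with the same support as $\pi$ occurs in
$\Jac_\tau S_\psi$. It therefore occurs in $\Jac^+_\tau\pi'$ or
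$\Jac^-_\tau\pi'$ for some $\pi'$ occurring in $S_\psi$.\fin

\begin{lem}\label{down}
Let $\pi$ be a discrete series of a simple elliptic datum $G$. Let $w$ be a word
of $\pi$, and $\sigma$ a cuspidal representation attached to it as in
\ref{jac}. There are discrete parameters $\phi$ and $\psi$ such that $\sigma$
occurs in $S_\phi$, $w$ begins a word of $\pi_\psi^{GL}$, and
$\lambda_\psi=\lambda_\phi+[w]$.
\end{lem}

Take $S\in V(G)$ as in Proposition \ref{positive}, for the support
$\mathfrak c$ of $\pi$. Only representations of support $\mathfrak c$ contribute
to the coefficient of $\sigma$ in $\Jac_wS$. Up to the nonzero constant in
(\ref{commute}), this coefficient is therefore
\[
\sum_{\pi'}d(\pi')\,m(\pi').
\]
Here $\pi'$ runs over the discrete series of support $\mathfrak c$, and
$m(\pi')\geq0$ is the multiplicity of $\sigma$ in
$\Jac^\epsilon_{\tau_k}\cdots\Jac^\epsilon_{\tau_1}\pi'$. Since $m(\pi)>0$, the
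sum is not zero.

A cuspidal representation occurs in no properly induced character, so $\sigma$
occurs in $(\Jac_wS)_\el$. Expanding $S$ in the basis of $V$, we find $\psi$
such that $\sigma$ occurs in $(\Jac_wS_\psi)_\el$. Now apply Lemma
\ref{jacS}(i).\fin

\section{The case of cuspidal representations}\label{seccusp}

In this section $\sigma$ is an irreducible cuspidal representation of a simple
elliptic datum of sign $\epsilon$ and dimension $n\geq0$.

\subsection{Reducibility points}\label{rankone}

Let $\tau=\rho\ab^x$ with $x>0$. Counted with multiplicity, $\tau\rtimes\sigma$
has two words, $(\tau)$ and $(\tau^*)$. If it is irreducible, it is not
tempered. If it is reducible, it has two constituents with one word each, and by
(f) the one with word $(\tau)$ is a discrete series. Hence \emph{a tempered
representation of support $(\tau+\tau^*,\sigma)$ exists if and only if
$\tau\rtimes\sigma$ is reducible.}

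\subsection{Jordan blocks of a cuspidal representation}\label{jordcusp}

Following \cite[3.2]{M}, let $\Jord(\sigma)$ be the set of blocks $(\rho,a)$
such that $\rho\ab^{(b+1)/2}\rtimes\sigma$ is reducible for some
$b\in\{a,a+2,a+4,\dots\}$. This set is unchanged if an outer automorphism is
applied to $\sigma$.

\begin{thm}\label{cusp}
The set $\Jord(\sigma)$ is a discrete parameter of dimension $n$, and it is the
only $\phi$ such that $\sigma$ occurs in $S_\phi$.
\end{thm}

We first prove that
\begin{equation}\label{bound}
\sum_{(\rho,a)\in\Jord(\sigma)}ad_\rho\leq n .
\end{equation}
Attach to a block $(\rho,a)$ the letter $\rho\ab^{(a+1)/2}$. Let $J$ be a finite
nonempty subset of $\Jord(\sigma)$ with the following property: for each letter
$\tau$ of $J$, either $\tau\rtimes\sigma$ is reducible or $\tau\ab$ is also a
letter of $J$. Every finite subset of $\Jord(\sigma)$ can be enlarged to have
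this property, so it is enough to bound $\dim J$.

Arrange the letters of $J$ in a word $w=(\tau_1,\dots,\tau_k)$ with
nondecreasing exponents. Let $\pi$ be an irreducible subrepresentation of
$\tau_1\times\dots\times\tau_k\rtimes\sigma$. By Frobenius reciprocity, $w$ is a
word of $\pi$. The $2k$ letters $\tau_i,\tau_i^*$ are distinct. By (e), for each
letter $\tau$ of $J$, every word of $\pi$ contains exactly one of $\tau$ and
$\tau^*$. We show, by descending induction on the exponent, that it contains
$\tau$.

Suppose first that $\tau\rtimes\sigma$ is reducible. Then $\pi$ is a subquotient
of $\kappa\rtimes\pi_0$, where $\kappa$ is the product of the other letters and
$\pi_0$ is a constituent of $\tau\rtimes\sigma$. By \ref{rankone}, $\pi_0$ has a
single word, and by (e) its letter appears in every word of $\pi$. Since it
appears in $w$, this letter is $\tau$.

Otherwise $\tau'=\tau\ab$ is a letter of $J$. Then $\pi$ is a subquotient of
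$\kappa\rtimes\pi_0$, where $\kappa$ is one of the two constituents of
$\tau\times\tau'$ and $\pi_0$ is induced from $\sigma$ and the remaining
letters. The representation $\kappa$ has a single word, $(\tau,\tau')$ or
$(\tau',\tau)$. As $\tau$ precedes $\tau'$ in $w$, (e) shows that it is
$(\tau,\tau')$. Now write any word of $\pi$ as in (e). By induction it contains
$\tau'$. So the initial piece $u$ of $(\tau,\tau')$ contains $\tau'$, and hence
contains $\tau$.

Thus all exponents in all words of $\pi$ are positive, and $\pi$ is a discrete
series. Lemma \ref{down} gives a parameter $\psi$, of dimension
$n+2\sum_Jd_\rho$, such that $w$ begins a shuffle of the strings of $\psi$.
Exponents decrease strictly along each string and do not decrease along $w$. So
each letter of $w$ is the first term of a string. This means that
$(\rho,a+2)\in\psi$ for all $(\rho,a)\in J$, whence
\[
\sum_{(\rho,a)\in J}(a+2)d_\rho\leq n+2\sum_{(\rho,a)\in J}d_\rho .
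\]
This proves (\ref{bound}). In particular $\Jord(\mathbf 1^+)$ and
$\Jord(\mathbf 1^-)$ are empty.

Now let $\phi$ be any discrete parameter such that $\sigma$ occurs in $S_\phi$;
there is one by Proposition \ref{positive}. Let $(\rho,a)\in\phi$. Take the
largest $b\equiv a \pmod 2$ with $(\rho,b)\in\phi$, and put
$\tau=\rho\ab^{(b+1)/2}$. Apply Lemma \ref{up} to
$\sigma\otimes\mathbf 1^{-\epsilon}$ and the block $(\rho,b)$. We obtain a
tempered representation of support $(\tau+\tau^*,\sigma)$ or
$(\tau+\tau^*,\mathbf 1^{-\epsilon})$. By \ref{rankone}, $(\rho,a)$ belongs to
$\Jord(\sigma)$ or to $\Jord(\mathbf 1^{-\epsilon})$, and the latter is empty.
Hence $\phi\subset\Jord(\sigma)$. Since $\dim\phi=n$, (\ref{bound}) forces
equality.\fin

\section{Extended cuspidal support}

Let $\pi$ be an irreducible representation of a simple elliptic datum, of
support $([w],\sigma)$. Its \emph{extended cuspidal support} is
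\[
\lambda(\pi)=[w]+\lambda_{\Jord(\sigma)} .
\]
For a general elliptic datum we put
$\lambda(\pi^+\otimes\pi^-)=\lambda(\pi^+)+\lambda(\pi^-)$.

\subsection{Jordan blocks of a tempered representation}

\begin{prop}\label{tempered}
Let $\pi$ be an irreducible tempered representation of an elliptic datum of
dimension $n$. There is a unique parameter $\Jord(\pi)$ such that
$\lambda(\pi)=\lambda_{\Jord(\pi)}$. It has dimension $n$, and if it is discrete
then $\pi$ is a discrete series.
\end{prop}

Uniqueness was noted in \ref{reps}, and the dimension is given by Theorem
\ref{cusp}. For the rest we may assume that the datum is simple.

If $\pi$ is a discrete series, take $\phi$ and $\psi$ as in Lemma \ref{down}.
Theorem \ref{cusp} gives $\phi=\Jord(\sigma)$, so $\lambda(\pi)=\lambda_\psi$.

Otherwise $\pi$ embeds, up to an outer automorphism, in
\[
\St(\rho_1,a_1)\times\dots\times\St(\rho_r,a_r)\rtimes\pi_0,
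\]
with $r\geq1$ and $\pi_0$ a discrete series of an elliptic datum
\cite[III.4]{plancherel}. Then
\[
\Jord(\pi)=\Jord(\pi_0)+\sum_i\bigl((\rho_i,a_i)+(\rho_i^*,a_i)\bigr).
\]
This is not discrete: either $\rho_1\not\simeq\rho_1^*$, or the block
$(\rho_1,a_1)$ is repeated.\fin

\subsection{Stable packets of discrete series}

\begin{thm}\label{pure}
If $\pi$ occurs in $S_\phi$, then $\Jord(\pi)=\phi$, and $\pi$ is a discrete
series.
\end{thm}

Let $(\rho,a)\in\phi$, and let $b$ be the first of $a,a+2,\dots$ such that
$(\rho,b+2)\notin\phi$. For $c=b,b-2,\dots,a$ in turn, replace the block
$(\rho,c)$ by $(\rho,c+2)$. The parameter stays discrete at each stage, so Lemma
\ref{up} applies at each stage, starting from $\pi$. The stage $c$ adds
$\lambda_{(\rho,c+2)}-\lambda_{(\rho,c)}$ to the extended cuspidal support. We
end with a tempered $\pi'$ such that
\[
\lambda(\pi')+\lambda_{(\rho,a)}=\lambda(\pi)+\lambda_{(\rho,b+2)} .
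\]
By Proposition \ref{tempered}, this is an equality of parameters
\[
\Jord(\pi')+(\rho,a)=\Jord(\pi)+(\rho,b+2).
\]
As $a\neq b+2$, the block $(\rho,a)$ belongs to $\Jord(\pi)$. Since $\phi$ has
no repeated block, we get $\phi\subset\Jord(\pi)$. The two have the same
dimension, so they are equal. By Proposition \ref{tempered}, $\pi$ is a discrete
series.\fin

For $\phi$ discrete, let $\Pi_\phi$ be the set of discrete series $\pi$, of any
elliptic datum, such that $\Jord(\pi)=\phi$. In other words, the extended
cuspidal support of $\pi$ is the cuspidal support of $\pi_\phi^{GL}$.

\begin{cor}\label{packets}
(i) The sets $\Pi_\phi$ are finite and nonempty, and they partition the discrete
series. One has $S_\phi=\sum_{\pi\in\Pi_\phi}c_\pi\pi$ with every $c_\pi\neq0$.
Every element of $V$ supported on $\Pi_\phi$ is a multiple of $S_\phi$.

(ii) All the members of $\Pi_\phi$ belong to one elliptic datum $G(\phi)$. The
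$S_\phi$ with $G(\phi)=G$ form an orthogonal basis of $V(G)$.

(iii) Let $\pi\in\Pi_\phi$, and let $\bar\pi$ be the sum of its orbit under
$\Out(G(\phi))$. Then $\bar\pi^{st}$ is a nonzero multiple of $S_\phi$.
\end{cor}

By Theorem \ref{pure}, only members of $\Pi_\phi$ occur in $S_\phi$. By
Proposition \ref{positive}, every discrete series $\pi$ occurs in some
$S_\psi$, and necessarily $\psi=\Jord(\pi)$. So the basis $(S_\phi)$ of $V$
consists of vectors with the pairwise disjoint supports $\Pi_\phi$. This proves
(i).

The component of $S_\phi$ on any one datum lies in $V$ and is supported on
$\Pi_\phi$. It is therefore a multiple of $S_\phi$, so exactly one component is
nonzero. As the discrete series are orthonormal, (ii) follows.

In (iii), $\bar\pi^{st}$ lies in $V(G(\phi))$. For $S_\psi$ in this space,
$\langle\bar\pi^{st},S_\psi\rangle=\langle\bar\pi,S_\psi\rangle$ is nonzero
exactly when $\psi=\phi$.\fin

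The \emph{stable packet} of a discrete series $\pi$ is by definition the set of
representations occurring in $\bar\pi^{st}$. We have shown that it is
$\Pi_{\Jord(\pi)}$. It remains to identify $G(\phi)$.

\subsection{Extended cuspidal support and composite data}

\begin{prop}\label{factor}
One can attach a sign $e(\rho,a)$ to each block with $\rho\simeq\rho^*$ so that
the following holds. Write a discrete parameter as $\phi=\phi^++\phi^-$, where
$\phi^\epsilon$ collects the blocks with $e(\rho,a)=\epsilon$. Then
$G(\phi^\epsilon)$ is simple of sign $\epsilon$, and
$G(\phi)=(G(\phi^+),G(\phi^-))$.
\end{prop}

Let $\Phi^\epsilon$ be the set of discrete $\phi$ for which $G(\phi)$ is simple
of sign $\epsilon$. The parameter $0$ belongs to both sets. A character of a
product is stable if and only if it is stable in each variable, so
$V(G)=V(G^+)\otimes V(G^-)$. Hence the $S_\alpha\otimes S_\beta$, for
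$(\alpha,\beta)\in\Phi^+\times\Phi^-$, form a basis of $V$.

The representations occurring in $S_\alpha\otimes S_\beta$ are discrete series
with Jordan blocks $\alpha+\beta$. By Corollary \ref{packets}(i),
$\alpha+\beta$ is discrete and $S_\alpha\otimes S_\beta$ is a multiple of
$S_{\alpha+\beta}$. Comparing the two bases, we see that
\[
\Phi^+\times\Phi^-\longrightarrow\{\text{discrete parameters}\},\qquad
(\alpha,\beta)\longmapsto\alpha+\beta,
\]
is a bijection, and that $G(\alpha+\beta)=(G(\alpha),G(\beta))$.

In particular a single block $(\rho,a)$ with $\rho\simeq\rho^*$ lies in exactly
one of $\Phi^+$ and $\Phi^-$. This defines $e(\rho,a)$. If some
$\alpha\in\Phi^\epsilon$ contained a block $(\rho,a)\in\Phi^{-\epsilon}$, then
$\alpha+(\rho,a)$ would be discrete and would have a repeated block. So all the
blocks of an element of $\Phi^\epsilon$ have sign $\epsilon$. The preimage of
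$\phi$ under the bijection can thus only be $(\phi^+,\phi^-)$.\fin

\section{Morphisms into the $L$-group}\label{Lgroup}

Through the Langlands correspondence for general linear groups \cite{HT},
\cite{henniartLLC}, a parameter is a representation of
$W_E\times SL(2,\mathbb C)$, and its blocks are its irreducible summands. By an
invariant form we mean a nondegenerate bilinear form that is invariant in case
(O), invariant with multiplier $\nu$ in case (S), and conjugate-invariant in the
sense of \cite[\S 3]{GGP} in case (U). In case (S), all morphisms into
$L$-groups are taken with similitude factor $\nu$.

By Schur's lemma, a block with $\rho\simeq\rho^*$ has an invariant form, unique
up to a scalar, and this form has a sign $s(\rho,a)$. The form on the
$a$-dimensional irreducible representation of $SL(2,\mathbb C)$ has sign
$(-1)^{a-1}$, so
\begin{equation}\label{parity}
s(\rho,a)=(-1)^{a-1}s(\rho,1).
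\end{equation}
A Langlands morphism $W_F\times SL(2,\mathbb C)\to{}^LG$ is called discrete if
its centralizer in $\hat G$ is finite, modulo the scalars in case (S). The next
lemma is standard linear algebra; see \cite[Theorem 8.1]{GGP} and
\cite[\S 2]{gsp4}.

\begin{lem}\label{linear}
(i) Write a discrete parameter as $\phi=\phi_++\phi_-$ according to the signs
$s(\rho,a)$. It factors through the $L$-group of exactly one elliptic datum $G$.
This datum is given by $\dim G^\pm=\dim\phi_\pm$ and, when $G^+$ carries a
character $\eta$, by $\det\phi_+=\eta\,\nu^{\dim\phi_+/2}$.

(ii) For $G$ simple and elliptic, the $L$-embedding gives a bijection from the
$\Out(G)$-orbits of conjugacy classes of discrete morphisms into ${}^LG$ onto
the discrete parameters that factor through ${}^LG$.
\end{lem}

To factor $\phi$ through ${}^LG$ is to split it into two subrepresentations of
dimensions $\dim G^\pm$, with invariant forms of signs $\pm$, subject to the
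condition on the determinant. The blocks of $\phi$ are self-dual and
inequivalent. For such forms they are therefore nondegenerate and pairwise
orthogonal, and the splitting must be $\phi_++\phi_-$. Conversely, this
splitting does carry such forms. The resulting datum is elliptic, since
otherwise $\phi_+$ would preserve an isotropic line. This proves (i).

The forms are unique up to a scalar on each block, and these scalars are
absorbed by an automorphism of $\phi$. So the factorization is unique up to
isometry, that is, up to $\hat G$ and $\Out(G)$. An isometry commuting with
$\phi$ acts by $\pm1$ on each block, so the morphism is discrete. Conversely, a
discrete morphism preserves no nonzero totally isotropic subspace. It is thus an
orthogonal sum of irreducible representations with invariant forms. These are
inequivalent, because the sum of two equivalent ones would contain an isotropic
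copy of either. This proves (ii).\fin

\section{The Langlands morphism of a stable packet of discrete series}

\subsection{Two results in rank one}

The first result concerns arbitrary cuspidal representations. The second
provides the link with the Galois side.

\medskip
(g) \cite{silberger}. For $\rho$ unitary cuspidal and $\sigma$ cuspidal, there
is at most one real $x>0$ such that $\rho\ab^x\rtimes\sigma$ is reducible.

\medskip
(h) \cite{shahidi}, \cite{henniart}. If $\rho\simeq\rho^*$ and
$\epsilon=s(\rho,2)$, then $\rho\ab^{1/2}\rtimes\mathbf 1^\epsilon$ is
reducible.

\medskip
Here is how (h) is read off from these references. Let $r$ be the representation
of the $L$-group of the Siegel Levi subgroup on the dual nilradical. For $E=F$
it is $\wedge^2\otimes\nu^{-1}$ if $\epsilon=+$ and
$\mathrm{Sym}^2\otimes\nu^{-1}$ if $\epsilon=-$. In case (U) it is the Asai
representation of sign $-\epsilon$. By \cite[Corollary 7.6 and Theorem
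8.1]{shahidi}, the representation in (h) is reducible if $L(z,\rho,r)$ has a
pole at $z=0$. By \cite{henniart} (see also \cite{she} for the twist by $\nu$),
this is the Artin $L$-function of the parameter of $\rho$. It has a pole at $0$
exactly when that parameter has an invariant form of sign $-\epsilon$. By
(\ref{parity}), this is the hypothesis of (h).

\subsection{The morphism attached to a $\theta$-invariant discrete series}

\begin{prop}\label{sign}
For every block with $\rho\simeq\rho^*$, one has $e(\rho,a)=s(\rho,a)$.
\end{prop}

By Lemma \ref{jacS}(ii), $S_{(\rho,a)}$ is a multiple of the elliptic part of a
Jacquet module of $S_{(\rho,a+2)}$. Jacquet modules on a simple datum live on
simple data of the same sign, so $e(\rho,a+2)=e(\rho,a)$. In view of
(\ref{parity}), it remains to prove that $e(\rho,2)=s(\rho,2)$ and that
$e(\rho,1)=-e(\rho,2)$.

Let $\epsilon=s(\rho,2)$. By (h) and \ref{rankone},
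$\rho\ab^{1/2}\rtimes\mathbf 1^\epsilon$ contains a discrete series. Its
extended cuspidal support is $\lambda_{(\rho,2)}$, so it belongs to
$\Pi_{(\rho,2)}$. Its datum is simple of sign $\epsilon$, whence
$e(\rho,2)=\epsilon$.

Now take $\sigma\in\Pi_{(\rho,1)}$. Its extended cuspidal support has one
element, whereas each letter of a word would contribute two. So $\sigma$ is
cuspidal. As $\Jord(\sigma)=\{(\rho,1)\}$, the definition in \ref{jordcusp}
shows that $\rho\ab\rtimes\sigma$ is reducible.

Suppose that $e(\rho,1)=e(\rho,2)$, and put $\psi=(\rho,1)+(\rho,2)$. By
Proposition \ref{factor}, $G(\psi)$ is simple, of the same sign as the datum of
$\sigma$. Apply Lemma \ref{up} to $\sigma$, with $a=0$ and
$\tau=\rho\ab^{1/2}$. It gives a tempered representation of $G(\psi)$, whose
support must be $(\tau+\tau^*,\sigma)$. By \ref{rankone},
$\rho\ab^{1/2}\rtimes\sigma$ is reducible as well. This contradicts (g).\fin

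\subsection{The Langlands morphism}

\begin{thm}\label{main1}
Let $\pi^{GL}_\phi$ be a $\theta$-elliptic representation of $\tGL_n$, and let
$G$ be an elliptic endoscopic datum of $\tGL_n.\theta$. The following are
equivalent:

(i) $\tilde\pi_\phi$ is the transfer of a stable linear combination of discrete
series of $G$;

(ii) up to conjugation, $\phi$ factors through ${}^LG$.

\noindent When they hold, $\tilde\pi_\phi$ is the transfer of $S_\phi$, whose
constituents form the stable packet $\Pi_\phi$.
\end{thm}

\begin{thm}\label{main2}
Let $G$ be a simple elliptic datum. The assignment $\phi\mapsto\Pi_\phi$ is a
bijection from the conjugacy classes of discrete morphisms
$W_F\times SL(2,\mathbb C)\to{}^LG$ onto the stable packets of discrete series
of $G$, and these packets partition the discrete series. For $SO(2m)$ and
$GSpin(2m)$, morphisms and representations are both taken modulo the outer
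automorphism.
\end{thm}

A stable combination as in (i) can be averaged over $\Out(G)$ without changing
its transfer. Since $T$ is injective on $V$, Corollary \ref{packets} shows that
(i) is equivalent to $G=G(\phi)$. Propositions \ref{factor} and \ref{sign} give
\[
G(\phi)=(G(\phi_+),G(\phi_-)),
\]
where $G(\phi_\pm)$ is simple, of sign $\pm$ and dimension $\dim\phi_\pm$. The
central character of $\pi^{GL}_{\phi_+}$ is $\det\phi_+$. If $G(\phi_+)$ carries
a character $\eta$, then (d) gives $\det\phi_+=\eta\,\nu^{\dim\phi_+/2}$. Thus
$G(\phi)$ is the datum described in Lemma \ref{linear}(i). This proves Theorem
\ref{main1}.

By Corollary \ref{packets}, the stable packets of $G$ are the $\Pi_\phi$ with
$G(\phi)=G$, and they partition its discrete series. These $\phi$ are the
discrete parameters that factor through ${}^LG$, so Theorem \ref{main2} follows
from Lemma \ref{linear}(ii).\fin

\begin{thebibliography}{99}

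\bibitem{elliptic} J. Arthur, \emph{On elliptic tempered characters}, Acta Math.
171 (1993), 73--138.

\bibitem{selecta} J. Arthur, \emph{On local character relations}, Selecta Math.
(N.S.) 2 (1996), 501--579.

\bibitem{gsp4} J. Arthur, \emph{Automorphic representations of $GSp(4)$}, in
Contributions to automorphic forms, geometry, and number theory, Johns Hopkins
Univ. Press, 2004, 65--81.

\bibitem{book} J. Arthur, \emph{The endoscopic classification of
representations: orthogonal and symplectic groups}, AMS Colloquium Publ. 61,
2013.

\bibitem{BZ} I. N. Bernstein, A. V. Zelevinsky, \emph{Induced representations of
reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.

\bibitem{GGP} W. T. Gan, B. Gross, D. Prasad, \emph{Symplectic local root
numbers, central critical $L$-values, and restriction problems in the
representation theory of classical groups}, Ast\'erisque 346 (2012), 1--109.

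\bibitem{GT} T. Gee, O. Ta\"{\i}bi, \emph{Arthur's multiplicity formula for
$GSp_4$ and restriction to $Sp_4$}, J. \'Ec. polytech. Math. 6 (2019), 469--535.

\bibitem{HT} M. Harris, R. Taylor, \emph{The geometry and cohomology of some
simple Shimura varieties}, Ann. of Math. Studies 151, 2001.

\bibitem{henniartLLC} G. Henniart, \emph{Une preuve simple des conjectures de
Langlands pour $GL(n)$ sur un corps $p$-adique}, Invent. Math. 139 (2000),
439--455.

\bibitem{henniart} G. Henniart, \emph{Correspondance de Langlands et fonctions
$L$ des carr\'es ext\'erieur et sym\'etrique}, Int. Math. Res. Not. (2010),
633--673.

\bibitem{hiraga} K. Hiraga, \emph{On functoriality of Zelevinski involutions},
Compos. Math. 140 (2004), 1625--1656.

\bibitem{kazhdan} D. Kazhdan, \emph{Cuspidal geometry of $p$-adic groups}, J.
Analyse Math. 47 (1986), 1--36.

\bibitem{kottwitz} R. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. 127
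(1988), 629--646.

\bibitem{KS} R. Kottwitz, D. Shelstad, \emph{Foundations of twisted endoscopy},
Ast\'erisque 255, 1999.

\bibitem{pacific} C. M{\oe}glin, \emph{Classification et changement de base pour
les s\'eries discr\`etes des groupes unitaires $p$-adiques}, Pacific J. Math.
233 (2007), 159--204.

\bibitem{M} C. M{\oe}glin, \emph{Paquets stables des s\'eries discr\`etes
accessibles par endoscopie tordue; leur param\`etre de Langlands}, Contemp.
Math. 614 (2014), 295--336; arXiv:1212.5433.

\bibitem{MT} C. M{\oe}glin, M. Tadi\'c, \emph{Construction of discrete series
for classical $p$-adic groups}, J. Amer. Math. Soc. 15 (2002), 715--786.

\bibitem{MW} C. M{\oe}glin, J.-L. Waldspurger, \emph{Stabilisation de la formule
des traces tordue}, Progress in Math. 316 and 317, Birkh\"auser, 2016.

\bibitem{ftlt} C. M{\oe}glin, J.-L. Waldspurger, \emph{La formule des traces
locale tordue}, Mem. Amer. Math. Soc. 251, 2018.

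\bibitem{mok} C. P. Mok, \emph{Endoscopic classification of representations of
quasi-split unitary groups}, Mem. Amer. Math. Soc. 235, 2015.

\bibitem{shahidi} F. Shahidi, \emph{A proof of Langlands' conjecture on
Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math.
132 (1990), 273--330.

\bibitem{she} D. She, \emph{Local Langlands correspondence for the twisted
exterior and symmetric square $\epsilon$-factors of $GL_n$}, arXiv:1910.02525.

\bibitem{silberger} A. Silberger, \emph{Special representations of reductive
$p$-adic groups are not integrable}, Ann. of Math. 111 (1980), 571--587.

\bibitem{plancherel} J.-L. Waldspurger, \emph{La formule de Plancherel pour les
groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2
(2003), 235--333.

\bibitem{formulaire} J.-L. Waldspurger, \emph{Les facteurs de transfert pour les
groupes classiques: un formulaire}, Manuscripta Math. 133 (2010), 41--82.

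\bibitem{xu} B. Xu, \emph{On the cuspidal support of discrete series for
$p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Manuscripta Math. 154 (2017),
441--502.

\end{thebibliography}
\end{document}
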